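\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pre}{\mathbb{P}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title{Local limit theorems for transient chaotic walks\\ under sharp moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a particle driven through a frozen one-dimensional medium by chaotic local maps. For affine maps and one-way motion, Leskel\"a and Stenlund showed that the law of the particle approaches a modulated Gaussian density. We prove a local limit theorem, with an explicit error bound, for nonlinear maps which may also send the particle backwards. In a random medium it requires ergodicity and a second moment, but no mixing. For Markov maps the approximation also holds in total variation. For the affine model we find the exact range of the Leskel\"a--Stenlund formula in independent environments: it holds if and only if the mean sojourn time has a finite fourth moment, and it holds with a relative error if and only if the second moment is finite.
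\end{abstract}

\section{Introduction}

\subsection{A chaotic dynamical system}

Cut the real line into cells $I_k=[k,k+1)$. An \emph{environment} is a sequence $(U_k)_{k\in\Z}$ of Borel maps $U_k:[0,1)\to(-\infty,2)$. It moves a particle by the rule
\[
 x_{n+1}=k+U_k(x_n-k)\quad\text{when } x_n\in I_k .
\]
In one step the cell index $X_n=[x_n]$ may drop by any amount, but it rises by at most one.

The basic example, which we call the \emph{affine model}, is due to Leskel\"a and Stenlund \cite{LS}. There cell $k$ carries a label $\omega_k\in(0,1)$, and $U_k$ maps $[0,1-\omega_k)$ affinely onto $[0,1)$ and $[1-\omega_k,1)$ affinely onto $[1,2)$.

\subsection{Random initial data}

Let $x_0$ be uniform on $I_0$, and write $P$ for the resulting probability. In the affine model $X_n$ is then a Markov chain, which waits at $k$ for a geometric time of mean $m_k=\omega_k^{-1}$ and then moves to $k+1$. The main theorem of \cite{LS} states that in a sufficiently regular environment
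\begin{equation}\label{abs}
 P(X_n=k)=m_k\,g_n(k)+o(n^{-1/2})\quad\text{uniformly in }k\ge0,
\end{equation}
where, for certain constants $\mu,v>0$,
\begin{equation}\label{g}
 g_n(k)=\frac{1}{\sqrt{2\pi vn}}\,e^{-\mu^2(k-k_n)^2/(2vn)},\qquad
 k_n=\min\Big\{k:\sum_{j=0}^{k-1}m_j\ge n\Big\}.
\end{equation}
The required regularity is verified in \cite{LS} for $\phi$-mixing random labels such that $m_0$ has a moment of order $q>5$. We shall also consider the weaker, relative form
\begin{equation}\label{rel}
 P(X_n=k)=m_k\big(g_n(k)+o(n^{-1/2})\big)\quad\text{uniformly in }k\ge0 .
\end{equation}

Two questions arise. Does a modulated Gaussian law persist for nonlinear maps and two-way motion, where $X_n$ is no longer a Markov chain? And what does such a law really require of the environment?

\subsection{Summary of main results}

We first prove a local limit theorem with an explicit error bound for nonlinear maps with backward jumps (Theorem~\ref{thm:general}). The environment has to satisfy a Lindeberg condition and an aperiodicity condition, and none of its averages needs to converge. For Markov maps the law of $x_n$ is close to the expected occupation measure multiplied by a Gaussian factor, both pointwise and in total variation (Theorem~\ref{thm:markov}). These results apply to stationary ergodic environments as soon as the time to cross a cell has a finite second moment (Theorem~\ref{thm:ergodic}).

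The Gaussian factor in these theorems is a function of the mean hitting time of cell $k$, not of $k$ itself. For the affine model we determine when one may return to the variable $k$. Theorem~\ref{thm:affine} characterizes \eqref{rel} in a frozen environment and proves \eqref{abs} under weaker hypotheses than those of \cite{LS}. Theorem~\ref{thm:sharp} lowers the exponent $q>5$ to $q>4$ in mixing environments. For independent identically distributed labels it shows that \eqref{abs} is equivalent to $\Ee m_0^4<\infty$, and that \eqref{rel} is equivalent to $\Ee m_0^2<\infty$.

\subsection{Related work}

The closest results obtained after \cite{LS} are the following. Dolgopyat and Goldsheid proved quenched local limit theorems for transient diffusive random walks in independent uniformly elliptic environments, first on $\Z$ \cite{DG13} and then on a strip \cite{DG19}. Their error term is relative, as in \eqref{rel}, and they identified the modulating factor as an expected occupation time. Lepp\"anen \cite{Lep} extended \eqref{abs} to one-way motion generated by piecewise affine intermittent maps, where the modulation takes the form of a convolution. His quenched local theorem assumes polynomial $\alpha$-mixing and moments of order $q>8$ for the tail constants of the sojourn times. See also Sinai \cite{Sinai} for quasiperiodic environments and Stenlund \cite{Ste} for a recurrent case.

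The walks in these papers reduce to Markov chains. Nonlinear maps lead instead to walks with infinite memory, as explained by Aimino and Liverani \cite{AL}. We are not aware of an earlier local limit theorem for the position of such a walk in a general ergodic environment. For the Markov chains of \cite{LS,DG13,DG19,Lep}, our general theorems remove the independence and mixing assumptions, with a relative error and with the mean hitting time as the spatial coordinate. This choice of coordinate cannot be avoided (Remark~\ref{rem:coordinate}). That hitting times demand less of the environment than positions do is already visible in Goldsheid's central limit theorems \cite{Gol}.

As in \cite{LS,DG13}, our proof passes through the hitting times. We split a uniform component off a regular density, following Korepanov, Kosloff and Melbourne \cite{KKM} and Korepanov \cite{Kor}, and then use Fourier-perturbed transition operators in the tradition of Nagaev \cite{Nag}. Our measure of aperiodicity is modelled on that of Davis and McDonald \cite{DM}. Local limit theorems for additive functionals of inhomogeneous chains and maps can be found in \cite{DS,DH,MPP,HPW}. Lemma~\ref{lem:hit} is a result of that type. We prove it directly, because we need an explicit error for summands whose moments are unbounded along the sequence.

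\subsection{Organization of the paper}

The assumptions and theorems are stated in Section~\ref{sec:results}. Section~\ref{sec:frozen} treats a fixed environment and Section~\ref{sec:random} a random one. Section~\ref{sec:concl} contains closing remarks.

\section{Main results}\label{sec:results}

\subsection{The local maps}

Let $P_k$ denote the law of the orbit when $x_0$ is uniform on $I_k$, so that $P=P_0$. Put $T_k=\min\{n\ge0:X_n=k\}$ and $\tau_k=T_{k+1}-T_k$. For the orbit starting at $k+y\in I_k$, let $r_k(y)$ be the value of $T_{k+1}$, and let $F_k(y)$ be the fractional part of the position at that time.

Fix $D\ge0$ and $\theta\in(0,1)$. For a $C^1$ diffeomorphism $\psi$ of $(0,1)$ onto a subinterval, set
\[
 N(\psi)=\Lip(\log|\psi'|)+D\sup|\psi'| .
\]
Our basic assumption is that the passage maps $F_k$ have full branches with bounded distortion.

\begin{itemize}
\item[(F)] For every $k\ge0$, the interval $(0,1)$ is, up to a null set, a countable disjoint union of open intervals. On each of them $r_k$ is finite and constant, and $F_k$ is a diffeomorphism onto $(0,1)$ whose inverse $\psi$ satisfies $N(\psi)\le\theta D$.
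\end{itemize}

The choice $D=0$ admits affine branches of any slope. Uniformly expanding branches with uniformly bounded distortion are admitted by taking $\theta$ close to one and $D$ large. Sometimes we impose a similar condition on single steps.

\begin{itemize}
\item[(M)] For every $k\in\Z$, the interval $(0,1)$ is, up to a null set, a countable disjoint union of open intervals. On each of them $[U_k]$ is constant, and $U_k-[U_k]$ is a diffeomorphism onto $(0,1)$. Its inverse $\psi$ satisfies $N(\psi)\le D$, and $N(\psi)\le\theta D$ if $[U_k]=1$. Moreover, $r_k<\infty$ almost everywhere for $k\ge0$.
\end{itemize}

By the chain rule,
\begin{equation}\label{chain}
 N(\psi_1\circ\psi_2)\le N(\psi_2)\quad\text{whenever } N(\psi_1)\le D .
\end{equation}
Every passage ends with a forward step, so (M) implies (F).

The affine model satisfies (M) with $D=0$. So does every Markov chain on $\Z$ with jumps at most $+1$ and finite passage times, once its transitions are coded by affine branches. The model of \cite{Lep} satisfies (F) with $D=0$. A nonlinear intermittent example is $U_k(y)=y+2^{\alpha_k}y^{1+\alpha_k}$ on $[0,\frac12)$ and $U_k(y)=2y$ on $[\frac12,1)$, with the $\alpha_k$ chosen arbitrarily from a finite subset of $(0,\frac12)$. It satisfies (F), and (L) and (A) below, by the standard distortion and tail estimates in \cite{Young}.

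\subsection{Limit theorems for regular frozen environments}

Let $\pi_k(n)=P_k(T_{k+1}=n)$. Let $\xi_0,\xi_1,\dots$ be auxiliary independent random variables with laws $\pi_0,\pi_1,\dots$, and put
\[
 m_k=E\xi_k,\qquad M_k=\max_{0\le j\le k}m_j,\qquad
 \Lambda_k=\frac1k\sum_{j<k}E\Big[\xi_j^2\Big(1\wedge\frac{\xi_j}{\sqrt k}\Big)\Big].
\]
Sums over $j<k$ always start at $j=0$. We assume a Lindeberg condition and an aperiodicity condition.

\begin{itemize}
\item[(L)] $\sum_{j<k}E\xi_j^2=O(k)$ and $\Lambda_k\to0$.
\item[(A)] For some integer $d\ge1$, all jumps $[U_k(y)]$ are congruent to $1$ modulo $d$, and $d$ is the greatest common divisor of those $h\ge1$ for which
\[
 \liminf_{k\to\infty}\frac1k\sum_{j<k}\sum_n\pi_j(n)\wedge\pi_j(n+h)>0 .
\]
\end{itemize}

The usual case is $d=1$. Nearest-neighbour walks without holding have $d=2$.

Let $\mu_k$ and $\sigma_k^2$ be the mean and variance of $T_k$ under $P$, and let $\varphi_V$ be the centred normal density of variance $V$. For $k\ge0$ and $n\in\Z$ define
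\[
 f_k(n)=d\,1_{\{n\equiv k \bmod d\}}\,\varphi_{\sigma_k^2}(n-\mu_k),
\]
with $f_k=0$ if $\sigma_k=0$. For a Borel set $A\subset I_k$ put
\[
 G_j(A)=P(x_{T_k+j}\in A),\qquad G(A)=\sum_{j\ge0}G_j(A)=\sum_{n\ge0}P(x_n\in A).
\]
Thus $G$ is the expected occupation measure of the particle.

\begin{thm}[Local limit theorem]\label{thm:general}
Assume (F), (L) and (A). Then $\sigma_k^2\asymp k$ and $\varepsilon_k:=\Lambda_k+M_k/\sqrt k\to0$. There are constants $C$ and $k_0$ such that
\begin{equation}\label{general}
 \Big|P(x_n\in A)-\sum_{j\ge0}G_j(A)f_k(n-j)\Big|\le C\,G(A)\,\frac{\varepsilon_k}{\sqrt k}
\end{equation}
for all $k\ge k_0$, all $n\ge0$ and all Borel sets $A\subset I_k$.
\end{thm}

For instance, $\varepsilon_k=O(k^{-1/2})$ if the third moments of the $\xi_j$ are bounded. Under (M) the convolution in \eqref{general} can be replaced by a product.

\begin{thm}[Markov maps]\label{thm:markov}
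Assume (M), (L) and (A). Then $G(I_k)<\infty$ for all $k\ge0$, and
\begin{equation}\label{product}
 P(x_n\in A)=G(A)\big(f_k(n)+o(n^{-1/2})\big)
\end{equation}
uniformly in $k\ge0$ and Borel sets $A\subset I_k$. The total variation distance between the law of $x_n$ and the measure $1_{\{x\ge0\}}f_{[x]}(n)\,G(dx)$ tends to zero. If $\sigma_k^2/\mu_k\to v$, both statements remain true with $\varphi_{vn}$ in place of $\varphi_{\sigma_k^2}$.
\end{thm}

We now turn to the affine model, where $G(I_k)=m_k=\omega_k^{-1}$, $\mu_k=\sum_{j<k}m_j$ and $\sigma_k^2=\sum_{j<k}(m_j^2-m_j)$. Suppose that
\begin{equation}\label{averages}
 \mu_k/k\to\mu\in(1,\infty),\qquad \sigma_k^2/k\to\sigma^2\in(0,\infty),
\end{equation}
and define $g_n$ by \eqref{g} with $v=\sigma^2/\mu$. Put
\[
 W_k=\max_{|j|\le k/2}\frac{|\mu_{k+j}-\mu_k-\mu j|}{\sqrt k+|j|},\qquad
 \Theta_k=W_k+\frac{M_k}{\sqrt k}+\Big|\frac{\sigma_k^2}{\mu_k}-v\Big| .
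\]

\begin{thm}[Affine maps]\label{thm:affine}
In the affine model, assume \eqref{averages}.
\begin{enumerate}[(i)]
\item Formula \eqref{rel} holds if and only if $W_k\to0$.
\item Formula \eqref{abs} holds if $m_k\Theta_k\to0$.
\end{enumerate}
\end{thm}

To estimate $W_k$ it is convenient to use
\[
 Y_r=\max_{0\le j\le2r+1}|\mu_{r^2+j}-\mu_{r^2}-\mu j| .
\]
For $|j|\le k/2$, the interval between $k$ and $k+j$ meets $O(1+|j|/\sqrt k)$ of the blocks $[r^2,(r+1)^2]$. Each block contributes at most $2Y_r$ to the numerator of $W_k$. Hence
\begin{equation}\label{blocks}
 W_k\le Ck^{-1/2}\max_{r\le\sqrt{2k}}Y_r .
\end{equation}

\begin{remark}
Part (ii) contains \cite[Theorem 2.4]{LS}. For some $\lambda\in[0,\frac12)$, the hypotheses of that theorem give $m_k=O(k^\lambda)$, $\sigma_k^2/\mu_k-v=o(k^{-\lambda})$, and $|\mu_{k+j}-\mu_k-\mu j|=o(k^{1/2-\lambda})$ uniformly in $|j|\le3\sqrt k$. By \eqref{blocks} and the case $j=1$, they imply $\Theta_k=o(k^{-\lambda})$. The third moment condition and the logarithmic factors assumed in \cite{LS} are therefore unnecessary.
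\end{remark}

\subsection{Limit theorems for quenched random environments}

Let the environment be random, with law $\pre$ and expectation $\Ee$, and let $U_k(y)$ be jointly measurable in the environment and $y$. The symbols $P$ and $E$ still refer to a fixed realization.

\begin{thm}[Ergodic environments]\label{thm:ergodic}
Let $(U_k)_{k\in\Z}$ be stationary and ergodic. Assume that (F) holds almost surely with nonrandom $D$ and $\theta$, and that $\Ee\,E\,T_1^2<\infty$. Assume also that all jumps are congruent to $1$ modulo $d$, where $d\ge1$ is the greatest common divisor of those $h\ge1$ for which
\[
 \pre\big(\pi_0(n)\pi_0(n+h)>0\text{ for some }n\big)>0 .
\]
Then, almost surely, (L) and (A) hold, and $\mu_k/k$ and $\sigma_k^2/k$ converge to positive finite constants. In particular, Theorem~\ref{thm:general} applies to almost every environment, and under (M) so do all statements of Theorem~\ref{thm:markov}.
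\end{thm}

For stationary labels $(\omega_k)$, let $\phi(k)$ be the supremum of $|\pre(B\mid A)-\pre(B)|$ over $l\ge0$, $A\in\sigma(\omega_0,\dots,\omega_l)$ with $\pre(A)>0$, and $B\in\sigma(\omega_j:j\ge l+k)$.

\begin{thm}[Sharp moment conditions]\label{thm:sharp}
Consider the affine model with stationary labels. In (i) and (ii), take $\mu=\Ee m_0$ and $v=\Ee(m_0^2-m_0)/\mu$.
\begin{enumerate}[(i)]
\item Let $\sum_k\phi(k)^{1/2}<\infty$. If $\Ee m_0^2<\infty$, then \eqref{rel} holds almost surely. If $\Ee m_0^q<\infty$ for some $q>4$, then \eqref{abs} holds almost surely.
\item If the labels are independent and $\Ee m_0^4<\infty$, then \eqref{abs} holds almost surely.
\item Let the labels be independent, and let $\mu,v>0$ be any constants. If $\Ee m_0^2=\infty$, then \eqref{rel} fails almost surely. If $\Ee m_0^4=\infty$, then \eqref{abs} fails almost surely.
\end{enumerate}
\end{thm}

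\begin{remark}\label{rem:coordinate}
There are two-valued stationary ergodic sequences whose averages over the windows $[k,k+\sqrt k]$ do not converge almost surely \cite{AdJ}. By Theorem~\ref{thm:affine}(i), even \eqref{rel} fails for such labels, while Theorem~\ref{thm:ergodic} applies. So in general the variable $n-\mu_k$ cannot be replaced by $\mu(k_n-k)$.
\end{remark}

\section{Proofs for regular nonrandom environments}\label{sec:frozen}

We first represent the passage times by a Markov chain on a countable set of densities. A Fourier argument then gives a joint local limit theorem for $T_k$ and the state of this chain, from which Theorem~\ref{thm:general} follows. Theorem~\ref{thm:markov} needs in addition a bound on late returns to a cell, and Theorem~\ref{thm:affine} a comparison of $f_k$ with $g_n$.

Conditions (F), (L) and (A) are in force up to the end of Section~\ref{sec:proofmarkov}. The positive constants $c$ and $C$ may depend on the environment and change from line to line. By (L), for every $\eta>0$,
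\begin{equation}\label{lind}
 \sum_{j\le2k}E[\xi_j^2;\,\xi_j\ge\eta\sqrt k]=o(k),
 \quad\text{and hence}\quad V_k:=\max_{j\le2k}E\xi_j^2=o(k).
\end{equation}
In particular $\varepsilon_k\to0$.

\subsection{Hitting times of the walk}

Let $\mathcal C$ be the set of probability densities $s$ on $(0,1)$ with $\Lip(\log s)\le D$. They satisfy $K^{-1}\le s\le K$, where $K=e^D$. Let $s_*$ be the uniform density, and put $\alpha=(1-\theta)/K$.

Take $s\in\mathcal C$ and an inverse branch $\psi:(0,1)\to J$ of some $F_k$. The density $\tilde s=(s\circ\psi)|\psi'|/\int_Js$ satisfies $\Lip(\log\tilde s)\le N(\psi)\le\theta D$. Hence $\tilde s\ge K^{-1}$ and $\tilde s-\alpha\ge\theta\tilde s$. It follows that $|(\log(\tilde s-\alpha))'|\le|\tilde s'|/(\theta\tilde s)\le D$ almost everywhere. Therefore
\[
 \tilde s=\alpha s_*+(1-\alpha)s^\psi\quad\text{with } s^\psi\in\mathcal C .
\]
Let $S\subset\mathcal C$ be the countable set generated from $s_*$ by all the operations $s\mapsto s^\psi$. Define nonnegative $S\times S$ matrices by
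\[
 Q_k(n)(s,s')=\sum_{J:\,r_k|_J=n}\Big(\int_Js\Big)\Big(\alpha1_{\{s'=s_*\}}+(1-\alpha)1_{\{s'=s^\psi\}}\Big).
\]
With $\beta=\alpha/K$ we have
\begin{equation}\label{Qbounds}
 \sum_{s'}Q_k(n)(s,s')\le K\pi_k(n),\qquad Q_k(n)(s,s_*)\ge\beta\pi_k(n).
\end{equation}
The matrices $Q_k=\sum_nQ_k(n)$ are stochastic. Let $\nu_0$ be the unit mass at $s_*$, viewed as a row vector, and let $\nu_k=\nu_0Q_0\cdots Q_{k-1}$.

Write $P_k^s$ for the law of the orbit when $x_0-k$ has density $s$. Induction on $k$ shows that for every measurable set $B$ of orbits,
\begin{multline}\label{rep}
 P\big(\tau_0=n_0,\dots,\tau_{k-1}=n_{k-1},\ (x_{T_k+j})_{j\ge0}\in B\big)\\
 =\sum_s\big(\nu_0Q_0(n_0)\cdots Q_{k-1}(n_{k-1})\big)(s)\,P_k^s(B).
\end{multline}
Together with the bounds on the densities in $\mathcal C$, this gives
\begin{equation}\label{compare}
 P_k^s(B)\le KP_k(B)\le K^2P\big((x_{T_k+j})_{j\ge0}\in B\big).
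\end{equation}
In particular, $a_j:=E\tau_j$ lies between $m_j/K$ and $Km_j$, and $k\le\mu_k\le Ck$.

We write $\|\cdot\|$ for the $\ell^1$ norm of a row vector and for the supremum of the absolute row sums of a matrix. The column vector of ones is $\one$. For $i<j$ let
\[
 R_{ij}=Q_{i+1}\cdots Q_{j-1}-\one\nu_j .
\]
By \eqref{Qbounds}, each $Q_l$ contracts row vectors of sum zero by the factor $\gamma=1-\beta$. Hence
\begin{equation}\label{R}
 \|R_{ij}\|\le C\gamma^{j-i}.
\end{equation}
Put $B_j=\sum_n(n-a_j)Q_j(n)$. Then $\nu_jB_j\one=0$, and for $i<j$,
\begin{equation}\label{cov}
 \Cov(\tau_i,\tau_j)=\nu_iB_iR_{ij}B_j\one,\qquad
 |\Cov(\tau_i,\tau_j)|\le C\gamma^{j-i}m_im_j .
\end{equation}
Consequently, for $k<l$,
\begin{equation}\label{var}
 \Var(T_l-T_k)\le C\sum_{j=k}^{l-1}E\xi_j^2,\qquad\text{and in particular}\quad\sigma_l^2\le Cl .
\end{equation}

\subsection{Local limit theorem for the hitting times}

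Throughout this subsection $|t|\le\pi/d$. Define
\[
 A_j=\sum_ne^{\ii t(n-a_j)}Q_j(n),\qquad u_k=\nu_0A_0\cdots A_{k-1},\qquad \chi_k=u_k\one .
\]
Thus $\chi_k=Ee^{\ii t(T_k-\mu_k)}$.

\begin{lem}\label{lem:decay}
There is $b>0$ such that $\|u_k\|\le e^{-bkt^2}$ and $\sigma_k^2\ge2bk$ for all large $k$, uniformly in $t$.
\end{lem}
\begin{proof}
Separating the entry $\beta\pi_j(n)$ from each row of $Q_j(n)$ gives
\[
 \|A_j\|\le1-\beta\big(1-|Ee^{\ii t\xi_j}|\big).
\]
Fix $h\ge1$, and put $w(n)=\pi_j(n)\wedge\pi_j(n+h)$ and $q_j(h)=\sum_nw(n)$. Since $\pi_j(n)\ge\frac12w(n)+\frac12w(n-h)$, we get
\[
 1-|Ee^{\ii t\xi_j}|\ge q_j(h)\big(1-|\cos(ht/2)|\big).
\]
By (A) there is a finite set $H$ with greatest common divisor $d$ such that $\sum_{j<k}q_j(h)\ge ck$ for $h\in H$ and large $k$. On $[-\pi/d,\pi/d]$ the function $\sum_{h\in H}(1-|\cos(ht/2)|)$ vanishes only at zero, and it is at least $ct^2$. Averaging over $h\in H$ and multiplying over $j<k$ proves the first claim. The second follows by expanding $|\chi_k|\le e^{-bkt^2}$ at $t=0$.
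\end{proof}

We decrease $b$ so that $e^{b\pi^2}\le\gamma^{-1/2}$. Since $\|u_l\|\le1$ always, for all $0\le l\le j$ we then have
\begin{equation}\label{ul}
 |\chi_l|\le\|u_l\|\le Ce^{-bjt^2}\gamma^{-(j-l)/2}.
\end{equation}
Let $\Psi(y)=y^2(1\wedge y)$ for $y\ge0$.

\begin{lem}\label{lem:char}
For all large $k$, uniformly in $t$,
\begin{align}
 \|u_k-\chi_k\nu_k\|&\le C|t|M_ke^{-bkt^2},\label{char1}\\
 |\chi_k-e^{-t^2\sigma_k^2/2}|&\le Ce^{-ckt^2}\sum_{j<k}E\Psi(|t|\xi_j).\label{char2}
\end{align}
\end{lem}
\begin{proof}
\emph{Step 1: elementary bounds.} The function $x\mapsto\Psi(\sqrt x)$ is within a factor $3/2$ of the convex function $\int_0^x(1\wedge\sqrt u)\,du$. So for every random variable $Y\ge0$,
\begin{equation}\label{jensen}
 \Psi\big((EY^2)^{1/2}\big)\le\tfrac32E\Psi(Y).
\end{equation}
Also $\Psi(ay)\le a^3\Psi(y)$ for $a\ge1$. Put $y_j=|t|(\xi_j+m_j)$ and $e_j=E\Psi(y_j)$. The two facts just stated give $e_j\le CE\Psi(|t|\xi_j)$.

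For $x,y,z\ge0$ we have $xy(1\wedge z)\le\Psi(x)+\Psi(y)+\Psi(z)$. Applying this to independent copies, we obtain for all indices
\begin{equation}\label{triple}
 Ey_i\,Ey_j\,E(1\wedge y_l)\le e_i+e_j+e_l,\qquad
 Ey_i\,E[y_j(1\wedge y_j)]\le e_i+2e_j .
\end{equation}
Let $\Delta_j=A_j-Q_j$. Taylor's formula and \eqref{Qbounds} give
\begin{equation}\label{taylor}
\begin{gathered}
 \|\Delta_j\|\le CE(1\wedge y_j),\qquad \|tB_j\|\le CEy_j,\\
 \|\Delta_j-\ii tB_j\|\le CE[y_j(1\wedge y_j)],\qquad
 |\nu_j\Delta_j\one+\tfrac12t^2\Var\tau_j|\le Ce_j .
\end{gathered}
\end{equation}

\emph{Step 2: a recursion.} Telescoping gives $u_j=\nu_j+\sum_{i<j}u_i\Delta_iQ_{i+1}\cdots Q_{j-1}$ and $\chi_j=1+\sum_{i<j}u_i\Delta_i\one$. Hence
\begin{equation}\label{w}
 u_j-\chi_j\nu_j=\sum_{i<j}u_i\Delta_iR_{ij}.
\end{equation}
Since $\|\Delta_i\|\le C|t|m_i$, the bounds \eqref{R} and \eqref{ul} now prove \eqref{char1}.

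Put
\[
 z_j=\tfrac12t^2(\sigma_{j+1}^2-\sigma_j^2)=\tfrac12t^2\Var\tau_j+t^2\sum_{i<j}\Cov(\tau_i,\tau_j).
\]
Inserting \eqref{w} into $\chi_{j+1}-\chi_j=u_j\Delta_j\one$ and using \eqref{cov}, we find
\begin{align*}
 \chi_{j+1}-(1-z_j)\chi_j
 ={}&\chi_j\big(\nu_j\Delta_j\one+\tfrac12t^2\Var\tau_j\big)\\
 &+\chi_j\sum_{i<j}\nu_i\big(\Delta_iR_{ij}\Delta_j+t^2B_iR_{ij}B_j\big)\one\\
 &+\sum_{i<j}(u_i-\chi_j\nu_i)\Delta_iR_{ij}\Delta_j\one .
\end{align*}
The first term is at most $C|\chi_j|e_j$ in modulus. The matrix in the second term equals
\[
 (\Delta_i-\ii tB_i)R_{ij}\Delta_j+\ii tB_iR_{ij}(\Delta_j-\ii tB_j).
\]
By \eqref{triple} and \eqref{taylor}, its norm is at most $C\gamma^{j-i}(e_i+e_j)$. For the third term, \eqref{w} and $\chi_j-\chi_i=\sum_{l=i}^{j-1}u_l\Delta_l\one$ give
\[
 \|u_i-\chi_j\nu_i\|\le C\sum_{l<j}\gamma^{(i-l)_+}\|u_l\|\,\|\Delta_l\| .
\]
By \eqref{triple}, \eqref{taylor} and \eqref{ul}, the third term is therefore bounded by
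\[
 C\sum_{i,l<j}\gamma^{j-(i\wedge l)}\|u_l\|(e_i+e_j+e_l)
 \le Ce^{-bjt^2}\sum_{i,l<j}\gamma^{(j-i)/4}\gamma^{(j-l)/4}(e_i+e_j+e_l).
\]
With $\bar e_j=\sum_{l\le j}\gamma^{(j-l)/4}e_l$, we conclude that
\[
 |\chi_{j+1}-(1-z_j)\chi_j|\le Ce^{-bjt^2}\bar e_j .
\]

By \eqref{cov}, $|z_j|\le Ct^2\sum_{l\le j}\gamma^{j-l}E\xi_l^2$. Apply \eqref{jensen} to the mixture of the laws of $y_0,\dots,y_j$ with weights proportional to $\gamma^{j-l}$. This gives $\Psi(|z_j|^{1/2})\le C\bar e_j$. As $|e^{-z}-1+z|\le e^{|z|}\Psi(|z|^{1/2})$ for real $z$, it follows that
\begin{equation}\label{onestep}
 |\chi_{j+1}-e^{-z_j}\chi_j|\le Ce^{-bjt^2+|z_j|}\,\bar e_j .
\end{equation}

\emph{Step 3: summation.} We have
\[
 \chi_k-e^{-t^2\sigma_k^2/2}=\sum_{j<k}(\chi_{j+1}-e^{-z_j}\chi_j)\,e^{-t^2(\sigma_k^2-\sigma_{j+1}^2)/2}.
\]
For $j<k$, \eqref{cov} gives $|z_j|\le CV_kt^2$ and
\[
 \sigma_k^2-\sigma_{j+1}^2\ge2\Cov(T_{j+1},T_k-T_{j+1})\ge-CV_k .
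\]
If $c_0>0$ is small, $k$ is large and $j\le c_0k$, then also $\sigma_k^2-\sigma_{j+1}^2\ge bk$, by Lemma~\ref{lem:decay} and \eqref{var}. Since $V_k=o(k)$, in both cases $j\le c_0k$ and $j>c_0k$ we get
\[
 bjt^2-|z_j|+\tfrac12t^2(\sigma_k^2-\sigma_{j+1}^2)\ge ckt^2
\]
for large $k$. Now \eqref{char2} follows from \eqref{onestep}, because $\sum_{j<k}\bar e_j\le C\sum_{j<k}e_j$.
\end{proof}

Let $p_k(n)$ be the sum of the row vectors $\nu_0Q_0(n_0)\cdots Q_{k-1}(n_{k-1})$ over $n_0+\dots+n_{k-1}=n$.

\begin{lem}\label{lem:hit}
For all large $k$, $\ \sup_{n\in\Z}\|p_k(n)-f_k(n)\nu_k\|\le C\varepsilon_k/\sqrt k$.
\end{lem}
\begin{proof}
Both terms vanish unless $n\equiv k$ modulo $d$. In that case
\[
 p_k(n)=\frac d{2\pi}\int_{-\pi/d}^{\pi/d}e^{-\ii t(n-\mu_k)}u_k\,dt,\qquad
 f_k(n)=\frac d{2\pi}\int_\R e^{-\ii t(n-\mu_k)}e^{-t^2\sigma_k^2/2}\,dt .
\]
The range $|t|>\pi/d$ contributes $O(e^{-ck})$. The integral of the bound \eqref{char1} is at most $CM_k/k$. Finally,
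\[
 \Psi(|t|\xi)\le t^2(1+|t|\sqrt k)\,\xi^2\,(1\wedge \xi k^{-1/2}),
\]
so the integral of the bound \eqref{char2} is at most $C\Lambda_k/\sqrt k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

We have already seen that $\sigma_k^2\asymp k$ and $\varepsilon_k\to0$. The particle cannot be in $A\subset I_k$ before time $T_k$. Hence by \eqref{rep},
\[
 P(x_n\in A)=\sum_{j\ge0}\sum_sp_k(n-j)(s)P_k^s(x_j\in A),\qquad
 G_j(A)=\sum_s\nu_k(s)P_k^s(x_j\in A).
\]
By \eqref{compare}, $P_k^s(x_j\in A)\le K^2G_j(A)$. The left side of \eqref{general} is therefore at most
\[
 K^2\sum_{j\ge0}G_j(A)\,\|p_k(n-j)-f_k(n-j)\nu_k\| ,
\]
and Lemma~\ref{lem:hit} completes the proof. \qed

\subsection{Late returns to a cell}

Assume (M). Stopping times will refer to the filtration generated by the successive branches used by the orbit. By \eqref{chain}, the conditional density of $x_n-X_n$, given the first $n$ branches, belongs to $\mathcal C$. Let $\rho$ be a stopping time with $X_\rho=k\ge0$ on $\{\rho<\infty\}$. Then \eqref{compare} yields the following substitute for the strong Markov property:
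\begin{equation}\label{markov}
 P\big(\rho<\infty,\ (x_{\rho+j})_{j\ge0}\in B\big)\le K^2P(\rho<\infty)\,P\big((x_{T_k+j})_{j\ge0}\in B\big).
\end{equation}

\begin{lem}\label{lem:late}
\begin{enumerate}[(i)]
\item There is $\delta>0$ such that, for large $n$, we have $\mu_{\lceil2\delta n\rceil}\le n/2$ and
$P(X_j\le\delta n\text{ for some }j\ge n)\le C/n$.
\item For every $\eta\in(0,1]$,
\[
 \ell_k(\eta):=P\big(X_j=k\text{ for some }j>T_k+\eta\sqrt k\big)\to0 .
\]
\end{enumerate}
\end{lem}
\begin{proof}
The particle advances at most one cell per step. So a visit to $I_k$ during $[T_i,T_{i+1})$ forces $\tau_i>i-k$. Moreover, (L) and a dyadic decomposition give
\begin{equation}\label{far}
 \sum_{i\ge l}P(\tau_i>i/2)\le4K\sum_{i\ge l}i^{-2}E\xi_i^2\le C/l .
\end{equation}

(i) The first requirement can be met because $\mu_k\le Ck$. With $l=\lceil2\delta n\rceil$, the probability in question is at most $P(T_l>n)+\sum_{i\ge l}P(\tau_i>i/2)$. Now use Chebyshev's inequality and \eqref{far}.

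(ii) Let $l$ be the least index with $\mu_l-\mu_k\ge\eta\sqrt k/2$. Then $l\le2k$, and $\mu_l-\mu_k\sim\eta\sqrt k/2$ by \eqref{lind}. For every $\zeta>0$, \eqref{var} and \eqref{lind} give
\[
 \Var(T_l-T_k)\le C\zeta\sqrt k\sum_{j=k}^{l-1}m_j+o(k)\le C\zeta k+o(k).
\]
Hence $(T_l-T_k)/\sqrt k\to\eta/2$ in probability. It remains to show that $P(\rho<\infty)\to0$, where $\rho$ is the time of the first visit to $I_k$ after $T_l$.

By \eqref{markov}, for large $k$ the following has conditional probability at least $1/2$ given $\rho<\infty$: after time $\rho$ the particle needs at least $\eta\sqrt k/4$ steps to get back to $I_l$. On that event, the index $i\ge l$ with $T_i\le\rho<T_{i+1}$ satisfies both $\tau_i\ge\eta\sqrt k/4$ and $\tau_i>i-k$. Thus
\[
 \tfrac12P(\rho<\infty)\le\sum_{i\le2k}P(\tau_i\ge\eta\sqrt k/4)+\sum_{i>2k}P(\tau_i>i/2).
\]
The right side tends to zero by \eqref{lind} and \eqref{far}.
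\end{proof}

\subsection{Proof of Theorem~\ref{thm:markov}}\label{sec:proofmarkov}

\emph{Finiteness of $G$.} Fix $k\ge0$, and let $\rho$ be the first time $j\ge n$ with $X_j=k$. By Lemma~\ref{lem:late}(i) we can fix $n$ with $K^2P(\rho<\infty)\le1/2$. Since $\rho\ge T_k$, \eqref{markov} gives
\[
 \sum_{j\le J}G_j(I_k)\le n+\tfrac12\sum_{j\le J}G_j(I_k)
\]
for every $J$. Hence $G(I_k)\le2n$.

\emph{The local estimate.} Because $\varphi_V(x)\le CV/|x|^3$ and $\sigma_k^2\le C\mu_k$,
\begin{equation}\label{tail}
 f_k(n)\le C\,\frac{n+|\mu_k-n|}{|\mu_k-n|^3}.
\end{equation}
Let $A\subset I_k$. If $0\le k\le\delta n$, then \eqref{markov} and Lemma~\ref{lem:late}(i) give $P(x_n\in A)\le CG(A)/n$, while $f_k(n)\le C/n^2$ by \eqref{tail}.

Now let $k>\delta n$. We have $G_j(A)=0$ unless $d$ divides $j$, and in that case
\begin{equation}\label{flip}
 |f_k(n-j)-f_k(n)|\le Ck^{-1/2}(1\wedge jk^{-1/2}).
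\end{equation}
Applied at the first visit to $I_k$ after $T_k+\eta\sqrt k$, inequality \eqref{markov} gives
\[
 \sum_{j>\eta\sqrt k}G_j(A)\le K^2\ell_k(\eta)G(A).
\]
Therefore Theorem~\ref{thm:general} implies
\[
 |P(x_n\in A)-G(A)f_k(n)|\le CG(A)k^{-1/2}\big(\varepsilon_k+\eta+\ell_k(\eta)\big).
\]
Letting $n\to\infty$ and then $\eta\to0$ proves \eqref{product}.

\emph{Total variation.} We first use \eqref{product} to bound the mass of $G$. Let $r$ be a large integer, and suppose that $r^2\le\mu_k<(r+1)^2$. One of the times $n=r^2,\dots,r^2+d-1$ is congruent to $k$. At that time $f_k(n)\ge c/r$, and so $P(X_n=k)\ge cG(I_k)/r$. Summing over these $k$ shows that their cells have total $G$-measure at most $Cr$. The finitely many remaining $r$ contribute a constant. Covering $[n-L,n+L]\cap[0,\infty)$ by the intervals $[r^2,(r+1)^2)$, we obtain
\begin{equation}\label{mass}
 \sum_{k\ge0:\,|\mu_k-n|\le L}G(I_k)\le CL\qquad(L\ge\sqrt n\ge1).
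\end{equation}

Fix $R\ge2$, and let $\mathcal W=\{k\ge0:|\mu_k-n|\le R\sqrt n\}$. By \eqref{product} and \eqref{mass}, the cells indexed by $\mathcal W$ contribute $o(1)$ to the total variation distance. Using \eqref{tail}, and \eqref{mass} with $L=2^iR\sqrt n$ for $i\ge1$, we get
\[
 \sum_{k\ge0,\ k\notin\mathcal W}G(I_k)f_k(n)\le CR^{-2}+o(1).
\]

Let $k^-$ be the largest index with $\mu_k<n-R\sqrt n$, and let $k^+$ be the least index with $\mu_k>n+R\sqrt n$. If $X_n\le k^-$, the particle is in $I_{k^-}$ at some time $j\ge n$, because it reaches arbitrarily distant cells and skips none on its way up. Since $k^-\le n$ and $k^-\to\infty$, Chebyshev's inequality gives
\[
 P(X_n\notin\mathcal W)\le P(T_{k^+}\le n)+P(T_{k^-}\ge n-\sqrt n)+\ell_{k^-}(1)\le CR^{-2}+o(1).
\]
Letting $R\to\infty$ proves convergence in total variation.

Finally, suppose that $\sigma_k^2/\mu_k\to v$. Replacing $\sigma_k^2$ by $vn$ changes $f_k(n)$ by $o(n^{-1/2})$ uniformly on $\mathcal W$, for every $R$. The new function also satisfies \eqref{tail}, which controls it outside $\mathcal W$. So both conclusions persist. \qed

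\subsection{Proof of Theorem~\ref{thm:affine}}

In this subsection we consider the affine model and assume \eqref{averages}. Then $k_n/n\to1/\mu$. Since every $m_j>1$, we also have $k_n=k$ for $n=[\mu_k]$. Part (ii) of the next lemma is a quantitative version of the Gaussian comparisons in \cite[Section 3]{LS}.

\begin{lem}\label{lem:affine}
Assume that $M_k=o(\sqrt k)$. Then there is $\delta>0$ such that:
\begin{enumerate}[(i)]
\item $|P(X_n=k)/m_k-f_k(n)|\le CM_k/k$ for large $k$ and all $n$;
\item $|f_k(n)-g_n(k)|\le C\Theta_k/\sqrt n$ for large $n$ and $\delta n\le k\le n$;
\item $P(X_n=k)+m_kg_n(k)\le C/n$ for large $n$ and all other $k\ge0$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $E\xi_j^2\le2m_j^2$, $E\xi_j^3\le6m_j^3$ and $\sum_{j<k}m_j^2=O(k)$. Hence $\Lambda_k\le CM_k/\sqrt k$, and (L) holds. Next, $\sum_n\pi_j(n)\wedge\pi_j(n+1)=1-\omega_j$, and
\[
 (\mu_k-k)^2=\Big(\sum_{j<k}(1-\omega_j)m_j\Big)^2\le Ck\sum_{j<k}(1-\omega_j).
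\]
As $\mu>1$, (A) holds with $d=1$. Take $\delta$ from Lemma~\ref{lem:late}, so that $\delta<1/\mu$.

(i) Here $G_j(I_k)=(1-\omega_k)^j$, so $\sum_jjG_j(I_k)\le m_k^2$. Apply \eqref{general} and \eqref{flip}.

(ii) Put $x=n-\mu_k$ and $j=k_n-k$. For $V\asymp n$ we have
\[
 |\partial_V\varphi_V(y)|\le Cn^{-3/2}e^{-cy^2/n},\qquad
 |\varphi_V'(y)|\le Cn^{-1}e^{-cy^2/n}.
\]
Since $|\sigma_k^2-vn|\le\mu_k\Theta_k+v|x|$ and $\Theta_k\ge n^{-1/2}$, the first bound gives
\[
 |f_k(n)-\varphi_{vn}(x)|\le C\Theta_k/\sqrt n .
\]
It remains to compare $\varphi_{vn}(x)$ with $g_n(k)=\varphi_{vn}(\mu j)$. We have $\mu_{k+j-1}<n\le\mu_{k+j}$. So $x$ and $\mu j$ do not have opposite signs, and every point between them has modulus at least $|j|-1$. If $|j|+1>k/2$, both densities are $O(e^{-cn})$. Otherwise
\[
 |x-\mu j|\le\mu+W_k(\sqrt k+|j|+1),
\]
and the bound on $\varphi_V'$ shows that the densities differ by at most $C(n^{-1}+W_kn^{-1/2})$.

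(iii) The probability vanishes for $k>n$, and it is $O(1/n)$ for $k<\delta n$ by Lemma~\ref{lem:late}(i). In both ranges $|k-k_n|\ge c(k\vee n)$, so $m_kg_n(k)=O(e^{-cn})$.
\end{proof}

If $W_k\to0$, the choice $j=1$ gives $M_k=o(\sqrt k)$. Then $\Theta_k\to0$, and Lemma~\ref{lem:affine} yields \eqref{rel}. If $m_k\Theta_k\to0$, the lemma again applies, and multiplying its first two estimates by $m_k$ yields \eqref{abs}.

Conversely, assume \eqref{rel}. Since $g_n(k-1)-g_n(k)=O(1/n)$, we have, uniformly in $k\ge1$,
\[
 P(X_{n+1}=k)-P(X_n=k)=\frac{P(X_n=k-1)}{m_{k-1}}-\frac{P(X_n=k)}{m_k}=o(n^{-1/2}).
\]
At time $n'=[\mu_k-R\sqrt k]$ we have $P(X_{n'}=k)\le P(T_k\le n')\le CR^{-2}$. Summing the increments from $n'$ to $[\mu_k]$, and letting first $k$ and then $R$ tend to infinity, we get $P(X_{[\mu_k]}=k)\to0$. By \eqref{rel}, this probability is at least $cm_k/\sqrt k$ for large $k$. Hence $M_k=o(\sqrt k)$.

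Now compare Lemma~\ref{lem:affine}(i) with \eqref{rel} at $n=[\mu_{k+j}]$, where $0\le j\le2\sqrt k+1$. Here $k_n=k+j$ and $vn\sim\sigma_k^2\sim\sigma^2k$. So, uniformly in $j$,
\[
 e^{-(n-\mu_k)^2/(2\sigma_k^2)}=e^{-\mu^2j^2/(2\sigma^2k)}+o(1).
\]
The right side stays away from zero. Taking logarithms and square roots gives $\mu_{k+j}-\mu_k=\mu j+o(\sqrt k)$. Thus $Y_r=o(r)$, and $W_k\to0$ by \eqref{blocks}. \qed

\section{Proofs for quenched random environments}\label{sec:random}

\subsection{Proof of Theorem~\ref{thm:ergodic}}

The sequence $(\pi_j)$ is stationary and ergodic. Birkhoff's theorem gives (A) and the first half of (L). It also gives $\limsup_k\Lambda_k\le\Ee E[\xi_0^2;\,\xi_0>a]$ for every integer $a$, so $\Lambda_k\to0$ almost surely.

Fix integers $h\ge0$ and $L\ge1$, and let $i\ge L$. By \eqref{rep} and its analogue for $P_{i-L}$, the laws of $(\tau_i,\tau_{i+h})$ under $P$ and under $P_{i-L}$ are mixtures of its laws under the $P_i^s$. The two weight vectors are obtained from probability vectors by applying $Q_{i-L}\cdots Q_{i-1}$. They therefore differ by at most $2\gamma^L$ in norm. By \eqref{Qbounds}, the two means of $\tau_i$, and likewise the two covariances of $\tau_i$ and $\tau_{i+h}$, differ by at most
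\[
 C\gamma^L(E\xi_i^2+E\xi_{i+h}^2),
\]
with $C$ depending only on $K$.

The mean and covariance computed under $P_{i-L}$ form integrable stationary ergodic sequences in $i$. We apply Birkhoff's theorem to them and let $L\to\infty$. It follows that $\mu_k/k$ and $k^{-1}\sum_{i<k-h}\Cov(\tau_i,\tau_{i+h})$ converge almost surely to constants. By \eqref{cov}, the latter average is $O(\gamma^h)$ uniformly in $k$. Summing over $h$ shows that $\sigma_k^2/k$ converges to a constant, which is positive by Lemma~\ref{lem:decay}. \qed

\begin{remark}\label{rem:strip}
The proofs of Theorems~\ref{thm:general}, \ref{thm:markov} and \ref{thm:ergodic} also cover Markov chains on a strip $\Z\times S$, with $S$ finite, which move at most one layer per step. Cells are replaced by layers, and $Q_k(n)(s,s')$ is the probability of first entering layer $k+1$ at time $n$ and in state $s'$, starting from $(k,s)$. Suppose, as follows from the assumptions of \cite{DG19}, that the holding probabilities and the entries of $Q_k$ are at least some $\kappa>0$. With $\nu_0$ uniform, the first bound in \eqref{Qbounds} and the relations \eqref{rep}--\eqref{var} and \eqref{markov} then hold. So does Lemma~\ref{lem:decay} with $d=1$, because $Q_k(n+1)\ge\kappa Q_k(n)$ implies $\|A_k\|\le(1-\kappa)/|1-\kappa e^{\ii t}|$. No other property of the maps was used.
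\end{remark}

\subsection{Proof of Theorem~\ref{thm:sharp}: sufficiency}

The mixing assumption implies ergodicity, so \eqref{averages} holds almost surely when $\Ee m_0^2<\infty$. As $\phi$ is nonincreasing, it also implies $\phi(k)=O(k^{-2})$.

As in \cite[Lemma 4.2]{LS}, we use Peligrad's theorem \cite[Theorem 2]{Pel}, in the following special case. Let $S_j$ be the partial sums of a centred stationary sequence with $\sum_n\phi(2^n)^{1/\kappa}<\infty$ for every $\kappa\ge2$. If $a\in(\frac12,1]$ and the summands have a finite moment of order $2/a$, then
\[
 \sum_n\pre\Big(\max_{j\le n}|S_j|>\eta n^a\Big)<\infty\quad\text{for all }\eta>0 .
\]
By stationarity and the Borel--Cantelli lemma, $\Ee m_0^{2/a}<\infty$ thus implies $Y_r=o(r^a)$. By \eqref{blocks}, it implies
\begin{equation}\label{Wrate}
 W_k=o(k^{(a-1)/2})\quad\text{almost surely}.
\end{equation}
The case $a=1$, together with Theorem~\ref{thm:affine}(i), proves the assertion about \eqref{rel}.

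Assume from now on that $\Ee m_0^4<\infty$. The Borel--Cantelli lemma gives $M_k=o(k^{1/4})$, so $m_kM_k/\sqrt k\to0$. Let $\zeta_j$ be either $m_j$ or $m_j^2$. By Ibragimov's inequality \cite{Ibr}, the covariance of $\zeta_0$ and $\zeta_j$ is at most $2\phi(j)^{1/2}\Ee\zeta_0^2$ in modulus. Hence $\sum_{j<k}\zeta_j$ has variance $O(k)$. Chebyshev's inequality and the Borel--Cantelli lemma give
\[
 \sum_{j<k}\zeta_j=k\,\Ee\zeta_0+o(k^{3/4})
\]
along the cubes $k=r^3$. Monotonicity extends this to all $k$, since the gaps between cubes are $O(k^{2/3})$. Therefore $m_k|\sigma_k^2/\mu_k-v|\to0$. By Theorem~\ref{thm:affine}(ii), it remains to prove that $m_kW_k\to0$.

If $\Ee m_0^q<\infty$ with $q>4$, take $a=1-2/q$, so that $a>\frac12$ and $2/a<4$. Then \eqref{Wrate} gives $W_k=o(k^{-1/q})$, while $m_k=o(k^{1/q})$. This proves (i).

At the endpoint $q=4$ we estimate the product $m_kW_k$ directly, using the independence of the labels. Define $W_k'$ like $W_k$, but replace each summand $m_l-\mu$ in the numerator by
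\[
 (m_l\wedge k^{1/4})-\Ee(m_l\wedge k^{1/4})\quad\text{if }l\ne k,\qquad\text{and by } 0\quad\text{if }l=k .
\]
Then $W_k'$ is independent of $m_k$. Almost surely $M_{2k}\le k^{1/4}$ for large $k$, and in that case
\begin{equation}\label{Wprime}
 W_k\le W_k'+(m_k+\mu)k^{-1/2}+k^{-3/4}\Ee m_0^4 .
\end{equation}

The new summands are independent and centred. Their variances are bounded, and their sixth moments are $O(\sqrt k)$. Consider the largest modulus among their partial sums of length at most $J$ on either side of $k$. By the inequalities of Rosenthal and Doob, its sixth moment is at most $C(J^3+J\sqrt k)\le CJ^3$ for $J\ge\sqrt k$. Splitting the range of $|j|$ dyadically gives
\[
 (\Ee|W_k'|^6)^{1/6}\le C\sum_{i\ge0}(2^i\sqrt k)^{-1/2}\le Ck^{-1/4}.
\]
Conditioning on $m_k$ and using Markov's inequality, we obtain for every $\eta>0$
\[
 \sum_k\pre(m_kW_k'>\eta)\le C_\eta\,\Ee\sum_k\big(1\wedge m_0^6k^{-3/2}\big)\le C_\eta'\,\Ee m_0^4<\infty .
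\]
Hence $m_kW_k'\to0$ almost surely. By \eqref{Wprime} also $m_kW_k\to0$, which proves (ii). \qed

\subsection{Proof of Theorem~\ref{thm:sharp}: necessity}

Let the labels be independent, and suppose that \eqref{rel} holds with positive probability. On that event take $n=[\mu_k]$, so that $k_n=k$. Since $P(X_n=k)\le1$, we get $m_k=O(\sqrt{\mu_k})$. Then $\sqrt{\mu_{k+1}}-\sqrt{\mu_k}=O(1)$, and so $m_k=O(k)$. By the second Borel--Cantelli lemma, this forces $\bar m:=\Ee m_0<\infty$. Hence $\mu_k\sim\bar mk$ almost surely, and $m_k=O(\sqrt k)$ with positive probability. The same lemma now gives $\Ee m_0^2<\infty$. This proves the first claim of (iii).

Since \eqref{abs} implies \eqref{rel}, for the second claim we may assume that $\Ee m_0^2<\infty$ and $\Ee m_0^4=\infty$. Then $m_0$ has positive variance, and almost surely $m_k\ge k^{1/4}$ infinitely often. The idea is that $P(X_n=k)$ does not depend on the labels to the right of $k$, whereas $g_n(k)$ does.

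Let $\cF_k=\sigma(\omega_0,\dots,\omega_k)$ and $n=n(k)=\lceil\mu_{k+1}+\sqrt k\rceil$. Both $n$ and $P(X_n=k)$ are $\cF_k$-measurable, and $n\sim\bar mk$. The integer $k_n-k-1$ is the number of terms of $m_{k+1}+m_{k+2}+\cdots$ needed to reach the level $n-\mu_{k+1}\in[\sqrt k,\sqrt k+1)$. Write
\[
 \frac{\mu(k_n-k)}{\sqrt n}=b_k+k^{-1/4}Z_k,\qquad b_k=\frac{\mu\sqrt k}{\bar m\sqrt n}.
\]
Here $b_k$ is $\cF_k$-measurable and tends to $\mu\bar m^{-3/2}>0$. By the central limit theorem for renewal processes, the conditional law of $Z_k$ given $\cF_k$ converges almost surely to a nondegenerate normal law.

We have $\sqrt n\,g_n(k)=\varphi_v(b_k+k^{-1/4}Z_k)$, and $\varphi_v'$ does not vanish at $\lim b_k$. So the conditional law of
\[
 k^{1/4}\big(\sqrt n\,g_n(k)-\varphi_v(b_k)\big)
\]
also converges to a fixed nondegenerate normal law. Hence there is a constant $c>0$ such that, almost surely, for all large $k$,
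\[
 \sup_{y\in\R}\pre\big(|\sqrt n\,g_n(k)-y|\le ck^{-1/4}\,\big|\,\cF_k\big)\le\tfrac12 .
\]

Take $y=\sqrt n\,P(X_n=k)/m_k$, and consider the events
\[
 \mathcal E_k=\big\{\sqrt n\,|P(X_n=k)-m_kg_n(k)|>c\big\},\qquad n=n(k).
\]
We have $\pre(\mathcal E_k\mid\cF_k)\ge\frac12$ for every large $k$ with $m_k\ge k^{1/4}$, hence infinitely often. For fixed $l$, L\'evy's zero--one law says that $\pre(\bigcup_{i\ge l}\mathcal E_i\mid\cF_k)$ converges to the indicator of that union. So the union has probability one for every $l$. Thus $\mathcal E_k$ occurs infinitely often, and \eqref{abs} fails, almost surely. \qed

\section{Conclusions}\label{sec:concl}

The modulated Gaussian law found by Leskel\"a and Stenlund does not depend on affine maps, one-way motion or a mixing medium. When distance is measured by mean hitting time and the error is measured against the occupation measure, ergodicity and a second moment suffice.

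The original formula \eqref{abs} asks for more. A cell with mean sojourn time of order $k^{1/4}$ magnifies the fluctuations of the surrounding medium to the size of the error term. This is why the fourth moment is the exact threshold in independent environments. We have established that threshold only for the affine model, and we leave open its analogue for walks with backward jumps.

\end{document}
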